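# The Rédei property for abelian $p$-groups with $p\ge 5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite abelian group has the Rédei property if, in each of its normalized factorizations into two subsets, one factor lies in a proper subgroup. We determine all abelian $p$-groups with this property for every prime $p\ge5$: they are the groups of rank at most two and the group $\mathbb Z_p^3$. The case $\mathbb Z_p^3$ is a recent theorem of Deng, Li and Zhang, and all other cases are proved here. For $\mathbb Z_{p^a}\times\mathbb Z_{p^b}$ we use a structure theorem for periodic tilings of $\mathbb Z^2$, which rests on divisibility properties of point sets in $\mathrm{AG}(2,p)$. An explicit construction shows that no group properly containing $\mathbb Z_p^3$ has the property.

## 1. Introduction

The Rédei property takes its name from the following theorem [5, Satz 4], which is closely related to the direction problem in affine planes of prime order.

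**Theorem 1 (Rédei).** *Let $p$ be a prime and let $A,B\subseteq\mathbb Z_p^2$ be sets of size $p$ with $A+B=\mathbb Z_p^2$. Then $A$ or $B$ is an affine line.*

So if both factors contain $0$, they cannot both generate the group. Rédei [6] conjectured the same for $\mathbb Z_p^3$. This was recently proved by Deng, Li and Zhang [1] by way of the strong cylinder conjecture. Another proof of the latter was given by Sziklai [9].

In larger groups both factors can generate. Fraser and Gordon [3] found examples in elementary abelian groups, and Szabó [7] constructed examples in products of three cyclic groups, such as $\mathbb Z_{p^2}^3$. For $p\ge5$ there are examples in $\mathbb Z_p^4$, and examples pass from subgroups to the whole group; see [2, 4].

For $p\ge 5$ these results leave the subgroups of $\mathbb Z_{p^a}\times\mathbb Z_{p^b}\times\mathbb Z_p$ as the only $p$-groups to which Rédei's theorem might extend. We refer to [8] for this classification problem and for the positive answers known for cyclic groups and some groups of small type. To our knowledge, the problem was open both for general groups of rank two and for the non-elementary groups of rank three in this list. We settle both families. The precise statement is given in the next section.

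## 2. Preliminaries

Finite groups are abelian, non-trivial and written additively. The *rank* of a group is its minimum number of generators.

**Definition 2.** We write $G=A\oplus B$, and speak of a *factorization*, if each element of $G$ is uniquely of the form $a+b$ with $a\in A$ and $b\in B$. It is *normalized* if $0\in A\cap B$. A normalized factorization has *full rank* if both $A$ and $B$ generate $G$. The group $G$ has the *Rédei property* if it has no full-rank factorization.

The first tool is the classical dilation lemma, see e.g. [8].

**Lemma 3.** *If $G=A\oplus B$ is a $p$-group and $p\nmid t$, then $G=tA\oplus B$.*

*Proof.* Put $\chi(A)=\sum_{a\in A}\chi(a)$. Sets with $|A||B|=|G|$ form a factorization exactly when $\chi(A)\chi(B)=0$ for all non-trivial characters $\chi$. The number $\chi(tA)$ is a Galois conjugate of $\chi(A)$. $\square$

We also need a version of the fact that full-rank factorizations pass to larger groups. A non-zero element of a factor is *redundant* if the factor still generates the group without it.

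**Lemma 4** (cf. [2])**.** *If a subgroup of $G$ has a full-rank factorization with a redundant element, then so does $G$.*

*Proof.* Each subgroup of $G$ is isomorphic to a quotient of $G$. By induction it suffices to lift such a factorization $\bar A\oplus\bar B$ from $G/N$ to $G$, where $|N|$ is prime. Let $\bar b\in\bar B$ be redundant.

Let $A$ be the full preimage of $\bar A$. It generates $G$, and each non-zero element of $N$ is redundant in it. Lift the elements of $\bar B\setminus\{\bar b\}$ arbitrarily, with $0$ lifted to $0$. These lifts generate either $G$ or a complement of $N$. In the second case lift $\bar b$ outside this complement, and in the first case lift it arbitrarily. The resulting set $B$ generates $G$, and $G=A\oplus B$. $\square$

**Question 5.** *Which abelian $p$-groups have the Rédei property?*

Our main result answers this for all primes other than $2$ and $3$.

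**Theorem 6.** *Let $p\ge5$ be a prime. A finite abelian $p$-group has the Rédei property if and only if it has rank at most two or is isomorphic to $\mathbb Z_p^3$.*

The group $\mathbb Z_p^3$ is covered by [1, Theorem 1.2], which is used nowhere else. Most of the work concerns rank two. In Section 3 we pass to tilings of $\mathbb Z^2$ and cut both factors along the cosets of a sublattice. Theorem 13 shows that, on each coset, the sums of the resulting parts are aligned in a single direction. In Section 4 we deduce the Rédei property in rank two (Theorem 14) and construct full-rank factorizations in all remaining groups (Proposition 16).

From now on $p\ge5$.

## 3. General results and the alignment theorem

Let $\Gamma=\mathbb Z^2$. A *lattice* is a subgroup of $\Gamma$ whose index is a power of $p$. Each lattice has the form $\langle p^ie_1,p^je_2\rangle$ with $i\le j$ for some basis $(e_1,e_2)$ of $\Gamma$, and we call $j$ its *depth*. *Periodic* means invariant under some lattice. All characters have finite $p$-power order, and we identify sets with their indicator functions.

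Let $f$ be a periodic function on a coset $x+K$ of a lattice $K$. Then $y\mapsto f(x+y)$ is a finite linear combination of characters of $K$. Those with non-zero coefficient are said to *occur* in $f$.

A *direction* of $K$ is a one-dimensional subspace of $K/pK$. We write $[e]$ for the direction spanned by $e\in K\setminus pK$. Multiplication by $p$ identifies the directions of $K$ with those of $pK$. The direction of a character $\chi$ of $K$ of order $p^k>1$ is the kernel of $\chi^{p^{k-1}}$ in $K/pK$. For a basis $(e,w)$ of $K$ this means that

$$\chi\text{ has direction }[e]\iff \operatorname{ord}\chi(e)<\operatorname{ord}\chi(w).$$

We say that $f$ *has direction* $\theta$ on $x+K$ if all non-trivial characters occurring in it have direction $\theta$. A constant function has every direction, and a non-constant function has at most one. The $p^2$ cosets of $pK$ in $x+K$ are regarded as the points of an affine plane.

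**Lemma 7.** *Let $f$ be a periodic function on a coset $C$ of a lattice $J$ with basis $(e,w)$. For $r\ge1$ put $J_r=\langle p^re,w\rangle$.*

*(a) The function $f$ has direction $\theta$ if and only if it has direction $\theta$ on each $pJ$-coset in $C$ and its means over these cosets are constant on the lines of direction $\theta$.*

*(b) If $f$ has a direction other than $[w]$, then $f$ has the same mean on all $J_r$-cosets in $C$, and it has direction $[p^re]$ on each of them.*

*(c) If $f$ has direction $[w]$ on $C$ and direction $[pe]$ on some $J_1$-coset in $C$, then $f$ is constant on that coset.*

*Proof.* (a) The means are described by the characters of order at most $p$. A non-trivial such character has direction $\theta$ exactly when it is constant on the lines of direction $\theta$. A character of larger order has the same direction as its restriction to $pJ$. Finally, a character of $pJ$ occurs on some $pJ$-coset in $C$ exactly when one of its extensions to $J$ occurs in $f$.

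(b) Each non-trivial $\chi$ occurring in $f$ satisfies $\operatorname{ord}\chi(e)\le\operatorname{ord}\chi(w)$. Hence $\chi(w)\ne1$ and $\operatorname{ord}\chi(p^re)<\operatorname{ord}\chi(w)$. So its restriction to $J_r$ is non-trivial and has direction $[p^re]$.

(c) Now $\operatorname{ord}\chi(w)<\operatorname{ord}\chi(e)$, so $\operatorname{ord}\chi(w)\le\operatorname{ord}\chi(pe)$. Thus no restriction to $J_1$ is a non-trivial character of direction $[pe]$. $\square$

Fix an integer $n\ge1$. By a *tiling* we mean a factorization $\Gamma=A\oplus B$ in which $A$ is finite and $B$ is invariant under $p^n\Gamma$. Lemma 3, applied in $\Gamma/p^n\Gamma$, shows that $(tA,B)$ is again a tiling whenever $p\nmid t$.

For a character $\chi$ of $\Gamma$ and a periodic set $Y$, let $\chi[Y]$ be the mean of $\chi\cdot1_Y$ over $\Gamma$. If $Y$ lies in a coset of $K$, then $\chi|_K$ occurs in $Y$ exactly when $\chi[Y]\ne0$. For $X\subseteq A$ and periodic $Y\subseteq B$ we have

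$$\chi[X+Y]=\chi(X)\,\chi[Y].$$

In particular $\chi(A)\chi[B]=0$ for all non-trivial $\chi$.

**Definition 8.** Let $(A,B)$ be a tiling and $H$ a lattice. An *$H$-class* of $A$ or $B$ is a non-empty intersection of that set with a coset of $H$. An *$H$-piece* is a set $X+Y$, where $X$ is an $H$-class of $A$ and $Y$ is an $H$-class of $B$. For a lattice $K\subseteq H$, we call $K$ *$H$-aligned* if on every coset of $K$ all $H$-pieces have a common direction. This direction may depend on the coset.

The $H$-pieces partition $\Gamma$, and each lies in a single coset of $H$. If $K\subseteq H$, then each $H$-piece is a disjoint union of $K$-pieces. Hence a $K$-aligned lattice $K$ is also $H$-aligned.

Lattices with cyclic quotient can be handled by Galois theory.

**Lemma 9.** *Let $(e_1,e_2)$ be a basis of $\Gamma$ and let $H=\langle e_1,p^me_2\rangle$. Then every $H$-piece has direction $[p^me_2]$ on its $H$-coset.*

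*Proof.* Let $\chi$ be a non-trivial character of $H$ of another direction. Then $\chi(p^me_2)$ has order $p^k>1$, and all values of $\chi$ lie in $F=\mathbb Q(\chi(p^me_2))$. Extend $\chi$ to $\Gamma$. The root of unity $\zeta=\chi(e_2)$ has order $p^{k+m}$, so $1,\zeta,\dots,\zeta^{p^m-1}$ are linearly independent over $F$.

The class in $ue_2+H$ contributes an element of $\zeta^uF$ to $\chi(A)$, and likewise to $\chi[B]$. As one of these two numbers vanishes, either $\chi(X)=0$ for all $H$-classes $X$ of $A$, or $\chi[Y]=0$ for all $H$-classes $Y$ of $B$. So $\chi$ occurs in no $H$-piece. $\square$

The next lemma carries a character from one coset to its neighbours. It uses the uncertainty principle of [10]: each non-zero $\alpha:\mathbb F_p\to\mathbb C$ satisfies $|\operatorname{supp}\alpha|+|\operatorname{supp}\hat\alpha|\ge p+1$.

**Lemma 10.** *Let $M$ be a lattice with basis $(v,w)$ and put $M_1=\langle pv,w\rangle$. Suppose that a character $\chi$ of $M_1$ of direction $[pv]$ occurs in an $M_1$-piece, and let $X+Y$ be the $M$-piece containing that piece. Then one of the following holds.*

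*(i) A non-trivial character of $M$ of direction other than $[w]$ occurs in $X+Y$.*

*(ii) Each of the $p$ cosets of $M_1$ in the $M$-coset of $X+Y$ contains an $M_1$-piece which lies in $X+Y$ and in which $\chi$ occurs.*

*Proof.* Extend $\chi$ to $\Gamma$ and fix $x_0\in X$ and $y_0\in Y$. For $u\in\mathbb F_p$ put

$$\alpha(u)=\chi\big(X\cap(x_0+uv+M_1)\big),\qquad \beta(u)=\chi\big[Y\cap(y_0+uv+M_1)\big].$$

By assumption $\alpha$ and $\beta$ are non-zero. Every extension $\chi'$ of $\chi|_{M_1}$ to $M$ satisfies $\operatorname{ord}\chi'(v)\le p\operatorname{ord}\chi(pv)\le\operatorname{ord}\chi(w)$, so its direction is not $[w]$.

If (i) fails, then none of these extensions occurs in $X+Y$. Hence $\chi$ does not occur in the restriction of $X+Y$ to any $M_1$-coset, which says that $\alpha*\beta=0$. The Fourier transforms of $\alpha$ and $\beta$ then have disjoint supports, and the uncertainty principle gives $|\operatorname{supp}\alpha|+|\operatorname{supp}\beta|\ge p+2$. So each element of $\mathbb F_p$ is a sum $u+u'$ with $\alpha(u)\beta(u')\ne0$. This is (ii). $\square$

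We now turn to two statements on divisibility. In the first, the empty set counts as a union of parallel lines.

**Lemma 11.** *For each $c\in\mathbb F_p^2$ let $S_c\subseteq\mathbb F_p^2$ be a set whose size is divisible by $p$. Suppose that for every $\tau\in\mathbb F_p$ the sets $S_c+\tau c$ are pairwise disjoint and that their union $U_\tau$ is a union of parallel lines. Then each $S_c$ is a union of parallel lines.*

*Proof.* Write $\sum_c|S_c|=\rho p$, where we may assume $1\le\rho\le p$. Fix a non-zero linear form $\xi$, and call its level sets $\xi$-lines. Let $T_\xi$ be the set of those $\tau$ for which $U_\tau$ is not equidistributed over the $\xi$-lines. A $\xi$-line contains $0$ or $p$ points of $U_\tau$ if $\tau\in T_\xi$, and $\rho$ points otherwise. Put

$$W(u,s)=\big|\{(z,c): z\in S_c,\ \xi(z)=u,\ \xi(c)=s\}\big|,\qquad N_s=\sum_{\xi(c)=s}|S_c|.$$

Summing $W$ over the $p+1$ lines through a point $(u,s)$ gives

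$$pW(u,s)+\rho p=N_s+\sum_{\tau\in\mathbb F_p}\big|\{z\in U_\tau:\xi(z)=u+\tau s\}\big|.\tag{1}$$

If $\rho=p$, then every $T_\xi$ is empty. If $\rho<p$, then reducing (1) modulo $p$ yields $p\mid\rho\,|T_\xi|$, so $T_\xi$ is empty or equal to $\mathbb F_p$. The latter can only happen when $U_0$ consists of $\xi$-lines. Hence $T_\xi=\emptyset$ for all parallel classes with at most one exception.

Suppose that $T_\xi=\emptyset$. Then (1) gives $W(u,s)=N_s/p$ for all $u$. Fix $c$ with $S_c\ne\emptyset$ and put $s=\xi(c)$. Let $c'\neq c$ satisfy $\xi(c')=s$. If $z\in S_c$ and $z'\in S_{c'}$ were on the same $\xi$-line, then $z-z'=\tau(c'-c)$ for some $\tau$, contrary to disjointness. So every $\xi$-line meeting $S_c$ contains exactly $k=N_s/p$ of its points.

If $k=p$, then $S_c$ is a union of $\xi$-lines. If $k<p$, then the number $|S_c|/k$ of $\xi$-lines meeting $S_c$ is divisible by $p$, so $S_c$ is equidistributed over the $\xi$-lines. It remains to consider a set that is equidistributed over all parallel classes with at most one exception. Its Fourier transform is supported on a one-dimensional subspace, so it is a union of parallel lines. $\square$

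The second statement will supply the divisibility hypothesis of Lemma 11. It is the only place in this section where $p\ge5$ is needed.

**Lemma 12.** *Let $N$ be a power of $p$ and $\Lambda=\mathbb Z_{pN}^2$. Call a coset of a subgroup of order $p$ a line, and let $I\subseteq\mathbb Q[\Lambda]$ be the ideal spanned by the cosets of two fixed subgroups of order $p$. Let $P,Q,S,R\in\mathbb Z[\Lambda]$, where $R$ is a sum of lines and $PQ-SR\in I$. Then the image of $P$ or of $Q$ in $\mathbb F_p[\Lambda/N\Lambda]$ is zero.*

*Proof.* Write $\Lambda$ multiplicatively, with generators $g_1,g_2$ such that $g_1^N$ and $g_2^N$ generate the two subgroups. Put $\Phi(g)=1+g^N+\dots+g^{(p-1)N}$, so that $I=(\Phi(g_1),\Phi(g_2))$. The ring $\mathbb Z[g_1,g_2]/(\Phi(g_1),\Phi(g_2))$ is a free $\mathbb Z$-module, so $PQ=SR$ holds in it.

Choose polynomial representatives and reduce modulo $p$. Put $x_i=g_i-1$ and $\mathfrak m=(x_1,x_2)\subseteq\mathbb F_p[x_1,x_2]$. For each monomial $g$ in $g_1,g_2$ we have $\Phi(g)=(g-1)^{(p-1)N}\in\mathfrak m^{(p-1)N}$. Every line is a translate of some $\Phi(g)$, so $R\in\mathfrak m^{(p-1)N}$, and hence $PQ\in\mathfrak m^{(p-1)N}$.

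Orders of vanishing at the origin add under multiplication. So one of $P,Q$ vanishes to order at least $(p-1)N/2\ge2N$. It therefore lies in $(x_1^N,x_2^N)=(g_1^N-1,g_2^N-1)$, as required. $\square$

We can now prove the alignment theorem.

**Theorem 13.** *For every tiling, every lattice $K$ is $K$-aligned.*

*Proof.* Write $K=\langle p^ie_1,p^je_2\rangle$ with $i\le j$. A $K$-piece $X+Y$ is the intersection of $X+B$ with a coset of $K$. If $j\ge n$, it is therefore invariant under $p^je_2$ and has direction $[p^je_2]$.

Only finitely many lattices have depth less than $n$. We treat them in order of decreasing depth and, for equal depth, of decreasing index. So we may assume:

> **(H1)** The theorem holds, for all tilings, for every lattice of depth greater than $j$ and for every proper sublattice of $K$.

We show by downward induction on $d=i,i-1,\dots,0$ that $K$ is $p^{-d}K$-aligned for all tilings. The case $d=i$ follows from Lemma 9 and repeated use of Lemma 7(a). Let $d<i$ and put $H=p^{-d}K$ and $L=p^{-d-1}K$. We may assume:

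> **(H2)** $K$ is $L$-aligned for all tilings.

Call the cosets of $K$ *cells* and the cosets of $pK$ *subcells*. A subcell is *mixed* if it is not contained in a single $H$-piece. Suppose that a subcell is not a single $pK$-piece, as is the case for every mixed subcell. By (H1) the $pK$-pieces then have a unique common direction on it, which we call the direction of the subcell.

The proof that $K$ is $H$-aligned has five steps.

1. If a subcell is mixed and has direction $\eta$, then all subcells on the line of direction $\eta$ through it are mixed and have direction $\eta$. Each $H$-piece has constant density along this line.
2. The mixed subcells in a coset of $L$ have at most two directions.
3. In each cell, the unmixed subcells of an $L$-piece form a family $(S_c)$ satisfying the condition on the sets $S_c+\tau c$ in Lemma 11.
4. Each $|S_c|$ is divisible by $p$.
5. On each cell all $H$-pieces have a common direction.

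*Step 1.* Choose a basis $(e,e')$ of $K$ with $\eta=[e]$, and put $w=pe'$ and $J=\langle e,w\rangle$. Then $J_1=pK$, and the line in question is a coset of $J$. By (H1) all $H$-pieces have a common direction on this coset. Some $H$-piece is non-constant with direction $[pe]$ on the given subcell, so by Lemma 7(c) the common direction is not $[w]$. Now Lemma 7(b) gives the claim.

Since non-parallel lines meet, it also follows that all mixed subcells in one cell have the same direction.

*Step 2.* We show that at most one direction other than $[p^je_2]$ appears. Suppose that a mixed subcell in the given coset of $L$ has direction $\eta\ne[p^je_2]$. Then some character $\chi$ of $H$, non-trivial on $pK$ and of direction $\eta$, occurs in an $H$-piece in this coset.

We have $\operatorname{ord}\chi(p^{i-d}e_1)\le\operatorname{ord}\chi(p^{j-d}e_2)$. After adding a multiple of $p^{j-i}e_2$ to $e_1$, which does not change the description of $K$, we may assume that $\chi(p^{i-d}e_1)=1$. Put

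$$v=p^{i-d-1}e_1,\qquad w=p^{j+1}e_2,\qquad M=\langle v,w\rangle,\qquad M_1=\langle pv,w\rangle.$$

Then $v$ spans the direction $\eta$ of $L$, and

$$pK=\langle p^{d+2}v,w\rangle\subseteq M_1\subseteq H,\qquad \chi(pv)=1\ne\chi(w).$$

Both $M$ and $M_1$ have depth $j+1$, so (H1) applies to them. Our $H$-piece is a union of $M_1$-pieces, so $\chi|_{M_1}$ occurs in one of these. We apply Lemma 10.

In case (i), an $M$-piece is non-constant and has a direction other than $[w]$ on its $M$-coset. In case (ii), each $M_1$-coset in that $M$-coset contains a non-constant $M_1$-piece of direction $[pv]\ne[w]$. In either case Lemma 7(b) shows that on every subcell of the $M$-coset some union of $pK$-pieces has mean strictly between $0$ and $1$ and has direction $\eta$. So all subcells of this $M$-coset have direction $\eta$.

A second direction $\eta'\notin\{\eta,[p^je_2]\}$ would in the same way give a coset of a lattice $M'$, inside the same coset of $L$. As $M+M'$ maps onto $L/pL$, we have $M+M'=L$. The two cosets would then share a subcell, which would have two directions. This is impossible.

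*Step 3.* Fix an $L$-piece $X+Y$, a point $x_0\in X$, and a cell $C$ in the $L$-coset of $X+Y$. For $c\in L/H$ put $X_c=X\cap(x_0+c)$. We identify $L/H$ with $K/pK\cong\mathbb F_p^2$ through multiplication by $p^{d+1}$.

For a subcell $z$ of $C$, let $\rho_c(z)$ be the density of $X_c+Y$ in $z$. Let $S_c$ be the set of subcells of $C$ contained in $X_c+Y$. Inside $C$, the set $X_c+Y$ is empty or agrees with a single $H$-piece. By Step 1 we can therefore write

$$\rho_c=1_{S_c}+\varphi_c,$$

where $\varphi_c\ge0$ is supported on the mixed subcells of $C$ and is constant on the lines of their common direction $\eta$. If $C$ has no mixed subcell, then $\varphi_c=0$.

Let $\tau\in\{0,\dots,p-1\}$ and $t=1+\tau p^{d+1}$. Then $tX+Y$ is an $L$-piece of the tiling $(tA,B)$. For $a\in X_c$ we have

$$ta\equiv a+\tau p^{d+1}(x_0+c)\pmod{pK}.$$

So the density of $tX+Y$ in the subcell $z+\tau p^{d+1}x_0$ is

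$$F(z)=\sum_c\rho_c(z-\tau c)=\sum_c1_{S_c+\tau c}(z)+\varphi(z),\qquad\text{where }\varphi(z)=\sum_c\varphi_c(z-\tau c).$$

Since $F\le1$, the sets $S_c+\tau c$ are pairwise disjoint and $\varphi$ vanishes on their union $U_\tau$. By (H2) and Lemma 7(a), the function $F$ is constant on the lines of some direction $\theta$.

If $\varphi=0$, then $U_\tau$ is a union of such lines. Otherwise take a line of direction $\eta$ on which $\varphi>0$. It misses $U_\tau$, so $F$ is constant on it. If $\theta\ne\eta$, this forces $F$ to be constant. Thus in any case $F$ is constant on all lines of direction $\eta$, and so is $1_{U_\tau}=F-\varphi$. Hence $U_\tau$ is a union of parallel lines.

*Step 4.* Keep the notation of Step 3 and fix $c$ with $S_c\ne\emptyset$. Let $Y'\subseteq Y$ be the $H$-class for which $X_c+Y'$ lies in the $H$-coset of $C$. Put $N=p^{d+1}$ and $\Lambda=L/pK\cong\mathbb Z_{pN}^2$, so that $N\Lambda=K/pK$.

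Translate $X$ and $Y$ into $L$. Represent a subset of $X$ by the element of $\mathbb Q[\Lambda]$ that counts its points in each subcell, and a periodic set by the element listing its densities. Direct sums then correspond to products. So the elements $\tilde P,\tilde Q,\tilde S,\tilde R$ representing

$$X_c+Y,\qquad X+Y',\qquad X_c+Y',\qquad X+Y$$

satisfy $\tilde P\tilde Q=\tilde S\tilde R$.

Each of these four sets is a union of $H$-pieces. Let $P,Q,S,R$ be obtained by deleting the coefficients at the mixed subcells. They have coefficients $0$ and $1$. By Steps 1 and 2, all deleted parts lie in one ideal $I$ as in Lemma 12, so $PQ-SR\in I$. Step 3 with $\tau=0$, applied to every cell of the $L$-coset, shows that $R$ is a sum of lines.

By Lemma 12, the coefficients of one of $P,Q$ sum to a multiple of $p$ on every cell. On $C$, both $P$ and $Q$ equal $1_{S_c}$. Hence $p$ divides $|S_c|$.

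*Step 5.* By Lemma 11 every $S_c$ is a union of parallel lines. As $X$, $Y$ and $c$ vary, these sets and the set of mixed subcells partition the plane of subcells of $C$. Disjoint lines are parallel, so all these sets are unions of lines of one direction $\theta$. If $C$ has mixed subcells, we can take $\theta=\eta$.

Every $H$-piece now has constant density on the lines of direction $\theta$, and it has direction $\theta$ on each subcell of $C$. By Lemma 7(a) it has direction $\theta$ on $C$. So $K$ is $H$-aligned, which completes both inductions. $\square$

## 4. Positive and negative results

We first deduce the Rédei property in rank two. This needs Theorem 13 only for $K=p\Gamma$.

**Theorem 14.** *Let $p\ge5$. In every tiling $(A,B)$ of $\mathbb Z^2$, one of $A,B$ lies in a coset of a lattice of index $p$. Consequently every abelian $p$-group of rank at most two has the Rédei property.*

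*Proof.* Suppose first that every $p\Gamma$-piece is a full coset of $p\Gamma$. Then the images of $A$ and $B$ in $\Gamma/p\Gamma$ form a factorization of $\mathbb Z_p^2$. One of them is a point or, by Theorem 1, a line, and we are done.

Otherwise a non-trivial character $\chi$ of $p\Gamma$ occurs in some $p\Gamma$-piece. Choose a basis $(v,e')$ of $\Gamma$ such that $\chi$ has direction $[pv]$. Put $w=pe'$ and $M=\langle v,w\rangle$, so that $M_1=p\Gamma$. Let $X+Y$ be the $M$-piece containing our piece. By Lemma 9 it has direction $[w]$, so case (ii) of Lemma 10 holds.

Consider any $p\Gamma$-coset in the $M$-coset of $X+Y$. It contains a $p\Gamma$-piece inside $X+Y$ in which $\chi$ occurs. By Theorem 13, the set $X+Y$ has direction $[pv]$ on this coset. By Lemma 7(c) it is constant there, and so it contains the coset. Hence $X+Y$ is a full coset of $M$.

Let $\bar A,\bar B$ be the images of $A,B$ in $\Gamma/M\cong\mathbb Z_p$. We have shown that some element has exactly one representation as a sum from $\bar A$ and $\bar B$. A non-trivial character of $\Gamma/M$ vanishes on $A$ or on $B$, so one of $\bar A,\bar B$ is all of $\mathbb Z_p$. The other is then a single point. This proves the first assertion.

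Now let $G=A'\oplus B'$ be a normalized factorization of a $p$-group of rank two. Take a surjection $\Gamma\to G$. Its kernel lies in $p\Gamma$ and contains $p^n\Gamma$ for some $n$. A set of representatives of $A'$ and the full preimage of $B'$ form a tiling. So one of $A',B'$ lies in a coset of a subgroup of index $p$, and since it contains $0$, it lies in that subgroup.

Finally let $G$ be cyclic. If both factors generated $G$, they would contain generators $a$ and $b=ta$ with $p\nmid t$. Then $ta+0=0+b$ would contradict Lemma 3. $\square$

For the negative part we combine a non-linear permutation of $\mathbb F_p$, as used by Fraser and Gordon [3], with the idea of shifting a column from Szabó's construction [7].

**Construction 15.** Let $C$ be cyclic of composite order, or let $C=\mathbb Z_q^2$ for an odd prime $q$. Choose a non-zero subgroup $X$ of prime index, an element $g\notin X$, and a transversal $Y\ni0$ of $X$ that generates $C$.

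- If $C$ is cyclic, let $g$ be a generator and $q$ a prime divisor of $|C|$. Take $X=\langle qg\rangle$ and $Y=\{0,g,\dots,(q-1)g\}$.
- If $C=\mathbb Z_q^2$, take any transversal containing $0$ that is not a line.

Let $\ell_1,\ell_2$ be the coordinate axes of $\mathbb Z_p^2$, and let $B_0\subseteq\mathbb Z_p^2$ be the graph of the transposition $(1\;2)$ of $\mathbb F_p$. For $x\in X$ put $\ell(x)=\ell_1$ if $x=0$, and $\ell(x)=\ell_2$ otherwise. In $\mathbb Z_p^2\times C$ define

$$A=\big(\{0\}\times(X+g)\big)\ \cup\ \bigcup_{x\in X}\big((\ell(x)\setminus\{0\})\times\{x\}\big),\qquad B=B_0\times Y.$$

**Proposition 16.** *Let $p\ge5$ and let $C$ be as in Construction 15. Then no finite abelian group with a subgroup isomorphic to $\mathbb Z_p^2\times C$ has the Rédei property.*

*Proof.* As $B_0$ is the graph of a permutation, $\ell_1\oplus B_0=\ell_2\oplus B_0=\mathbb Z_p^2$. So $A^*=\bigcup_{x\in X}\ell(x)\times\{x\}$ satisfies $A^*\oplus B=\mathbb Z_p^2\times C$. The set $A$ arises from $A^*$ on replacing $\{0\}\times X$ by $\{0\}\times(X+g)$. Each of these two sets has direct sum $B_0\times C$ with $B$. Hence $A\oplus B=\mathbb Z_p^2\times C$.

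The set $B_0$ contains $(0,0)$, $(1,2)$ and $(3,3)$, so it generates $\mathbb Z_p^2$. Thus $B$ generates the whole group. Each $(b,y)\in B$ with $b\ne0$ and $y\ne0$ is redundant.

The differences of elements of $A$ generate $\ell_1\times\{0\}$ and $\ell_2\times\{0\}$. The projection of $A$ to $C$ is $X\cup(X+g)$, whose differences generate $C$. So any translate of $A$ containing $0$ generates the whole group. Lemma 4 now applies. $\square$

*Proof of Theorem 6.* Groups of rank at most two have the Rédei property by Theorem 14. By [1, Theorem 1.2], in every normalized factorization of $\mathbb Z_p^3$ one factor lies in a plane through $0$. Every other abelian $p$-group contains $\mathbb Z_p^2\times\mathbb Z_{p^2}$ or $\mathbb Z_p^2\times\mathbb Z_p^2$, and so is covered by Proposition 16. $\square$

Proposition 16 also applies to groups whose order is not a prime power.

**Corollary 17.** *For $p\ge5$, no finite abelian group properly containing $\mathbb Z_p^3$ has the Rédei property. A non-cyclic abelian group of order coprime to $6$ with the Rédei property is of the form $\mathbb Z_p^3$, $P$ or $P\times\mathbb Z_q$, where $P$ is a $p$-group of rank two and $q\ne p$ is a prime.*

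*Proof.* A group properly containing $\mathbb Z_p^3$ contains $\mathbb Z_p^2\times C$, where $C$ is $\mathbb Z_p^2$, $\mathbb Z_{p^2}$ or $\mathbb Z_{pq}$ for a prime $q\ne p$. This gives the first claim.

For the second, let $P$ be a non-cyclic Sylow subgroup. If its complement had composite order, that complement would contain a group $C$ as in Construction 15. So the complement is trivial or has prime order, and the first claim deals with the case that $P$ has rank at least three. $\square$

We have not decided whether the groups $P\times\mathbb Z_q$ in Corollary 17 have the Rédei property. Question 5 also remains open for $p=2$ and $p=3$, where both of our arguments stop. The inequality $(p-1)N/2\ge2N$ in Lemma 12 fails for these primes, and Construction 15 has no suitable permutation, because every permutation of $\mathbb F_2$ or $\mathbb F_3$ is affine.

## References

[1] H. Deng, W. Li, and W. Zhang. The strong cylinder conjecture and Rédei's factorization conjecture in three dimensions. Preprint, arXiv:2611.11414, 2026.

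[2] M. Dinitz. Full rank tilings of finite abelian groups. *SIAM J. Discrete Math.*, 20:160–170, 2006.

[3] O. Fraser and B. Gordon. Solution to a problem of A. D. Sands. *Glasgow Math. J.*, 20:115–117, 1979.

[4] P. R. J. Östergård and S. Szabó. Elementary $p$-groups with the Rédei property. *Internat. J. Algebra Comput.*, 17:171–178, 2007.

[5] L. Rédei. Zwei Lückensätze über Polynome in endlichen Primkörpern mit Anwendung auf die endlichen Abelschen Gruppen und die Gaussischen Summen. *Acta Math.*, 79:273–290, 1947.

[6] L. Rédei. *Lückenhafte Polynome über endlichen Körpern*. Birkhäuser, Basel, 1970.

[7] S. Szabó. A type of factorization of finite abelian groups. *Discrete Math.*, 54:121–124, 1985.

[8] S. Szabó and A. D. Sands. *Factoring Groups into Subsets*. CRC Press, Boca Raton, 2009.

[9] P. Sziklai. The strong cylinder conjecture over prime fields. Preprint, arXiv:2611.12153, 2026.

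[10] T. Tao. An uncertainty principle for cyclic groups of prime order. *Math. Res. Lett.*, 12:121–127, 2005.
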